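# A short proof of the large deviation principle for trapped path-repellent Brownian motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams, Bru and König stated a large deviation principle for the occupation measures of $N$ trapped Brownian motions whose paths repel each other. We give a short direct proof that uses no other large deviation theorem. The lower bound is Jensen's inequality for a product of trial measures, each made of independent stationary blocks. This covers all their soft-core potentials and, for $d\ge3$, all hard cores of radius zero. For the remaining hard cores the published statement is false. We give counterexamples and prove a corrected, weaker statement.

## 1. Introduction and results

### 1.1. Introduction and motivation

In the Hartree model of Adams, Bru and König [1], each of $N$ Brownian motions in a trap is repelled by the entire paths of the others; see [2] for a survey. The main result on this model, [1, Theorem 1.7], identifies the large deviation rate function of the occupation measures with the energy of product states.

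The difficulty is the singularity of the pair potential. In [1], the upper bound uses periodization and an analysis of approximating variational problems. The soft-core lower bound uses iterated eigenvalue expansions in random potentials, Kato-class estimates and a uniform Harnack inequality. The Gärtner–Ellis theorem is then invoked. Later work on singular attractive path interactions [13, 14] combines a large deviation principle for the free motions with exponentially good approximations.

We need none of these tools. The interaction is linear in each occupation measure separately. Under a *product* trial measure, its mean therefore depends only on the *mean* occupation measures, which we can prescribe up to a small error. Building each trial path from independent blocks reduces the required law of large numbers to Chebyshev's inequality.

The ingredients are not new. Exponential Chebyshev upper bounds and entropy lower bounds for occupation measures go back to Donsker and Varadhan [7]. Joining stationary pieces of path is also classical [7, 11]. Product trial measures handle singular interactions in mean-field particle systems [9, 10]. Lemma 2.1, which we prove directly, is a stationary case of results of Carlen [4] and Cattiaux and Léonard [5].

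Theorem 1.7 of [1] cannot be proved exactly as printed, because a hard core can make one path a barrier for another. We prove it with no additional hypothesis outside two hard-core regimes, and disprove it in each of those.

Section 2 contains the proof of the main theorem and Section 3 treats the exceptional regimes. Section 4 gives short proofs of two companion results from [1].

### 1.2. The variational problem

Let $d\ge2$. The trap $W:\mathbb R^d\to[0,\infty]$ tends to infinity at infinity and is continuous on $D=\{W<\infty\}$, a nonempty connected open set. No regularity of $\partial D$ is assumed.

The pair potential $v:[0,\infty)\to\mathbb R\cup\{\infty\}$ is bounded below and has a core radius $a\ge0$. This means that $v$ is infinite on $[0,a)$, continuous on $(a,\infty)$, and bounded on $[\eta,\infty)$ for each $\eta>a$. It is *soft-core* if $a=0$ and $v(|\cdot|)\in L^1_{\rm loc}(\mathbb R^d)$, and *hard-core* otherwise.

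We equip the space $\mathcal M_1$ of probability measures on $\mathbb R^d$ with the weak topology. Put $I(\mu)=\|\nabla h\|_2^2$ if $\mu=h^2dx$ with $0\le h\in H^1(\mathbb R^d)$, and $I(\mu)=\infty$ otherwise. For a tuple $\boldsymbol\mu=(\mu_1,\dots,\mu_N)$ of finite measures, let

$$
\mathcal V(\boldsymbol\mu)=\sum_{i<j}\iint v(|x-y|)\,\mu_i(dx)\mu_j(dy),\qquad
\mathcal U(\boldsymbol\mu)=\sum_i\langle W,\mu_i\rangle+\mathcal V(\boldsymbol\mu).
$$

On $\mathcal M_1^N$, the product-state energy and its minimum per particle are

$$
\mathcal E(\boldsymbol\mu)=\sum_iI(\mu_i)+\mathcal U(\boldsymbol\mu),\qquad
\chi_N^{(\otimes)}=\frac1N\inf\mathcal E .
$$

### 1.3. The Hartree model

Let $P_x$ be the law of Brownian motion with generator $\Delta$ started at $x$. Write $p_t$ for its heat kernel and $P_\mu=\int P_x\,\mu(dx)$. The motions $B^{(1)},\dots,B^{(N)}$ have joint law $\mathbb P=\int P_{x_1}\otimes\dots\otimes P_{x_N}\,\nu(dx)$. The starting law $\nu$ is carried by

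$$
\Omega=\begin{cases}D^N,&v\text{ soft-core},\\ \{x\in D^N:|x_i-x_j|>a\text{ for }i\ne j\},&v\text{ hard-core}.\end{cases}
$$

Let $L^{(i)}_\beta=\beta^{-1}\int_0^\beta\delta_{B^{(i)}_s}\,ds$ and $\mathbf L_\beta=(L_\beta^{(i)})_{i\le N}$. The Hamiltonian $H_{N,\beta}+K_{N,\beta}$ of [1] equals $\beta\,\mathcal U(\mathbf L_\beta)$. Set

$$
Z_\beta(A)=\mathbb E\big[e^{-\beta\mathcal U(\mathbf L_\beta)};\ \mathbf L_\beta\in A\big],\qquad Z_\beta=Z_\beta(\mathcal M_1^N).
$$

The law of $\mathbf L_\beta$ in the Hartree model is $Z_\beta(\cdot)/Z_\beta$. Let $g(y)=|y|^{2-d}$ for $d\ge3$ and $g(y)=\log(1/|y|)$ for $d=2$.

**Theorem 1.1** (Large deviations for the Hartree model). *Assume one of the following.*

- **(S)** *$v$ is soft-core and $\int_{|y|<1}g(y)\,|v(|y|)|\,dy<\infty$.*
- **(H)** *$v$ is hard-core, $a=0$ and $d\ge3$.*

*Then, as $\beta\to\infty$:*

(i) *$(N\beta)^{-1}\log Z_\beta\to-\chi_N^{(\otimes)}$.*

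(ii) *The measures $Z_\beta(\cdot)/Z_\beta$ satisfy a large deviation principle with speed $\beta$ and good rate function $\mathcal E-N\chi_N^{(\otimes)}$.*

(iii) *$Z_\beta(O)/Z_\beta\to1$ for every neighborhood $O$ of the set of minimizers of $\mathcal E$.*

*The integral condition in (S) can be dropped if the starting points are distinct with positive probability.*

Condition (S) follows from the soft-core hypothesis of [1], which also requires a monotone majorant. The cases left over are $a>0$, and hard cores with $a=0$ in the plane.

**Proposition 1.2** (The exceptional hard cores).

(a) *For every $d\ge2$ and $a>0$, there is an example satisfying the hypotheses of [1, Theorem 1.7] in which (i), (ii) and (iii) all fail. If $a>0$, $D=\mathbb R^d$ and $N=2$, then (ii) always fails.*

(b) *For $d=2$ and $a=0$, there is such an example in which (i) and (ii) do not both hold.*

(c) *For every $v$, the upper bound (2.1) below holds. The lower bound (2.2) holds at $\boldsymbol\mu$ if there are connected open sets $A_i\subset D$, at mutual distances greater than $a$, with $\mu_i(A_i)=1$ and $\nu(A_1\times\dots\times A_N)>0$.*

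(d) *Instead of $\nu(\Omega)=1$, assume that $\nu$ has a positive density on $D^N$. Then (i) and (iii) hold for every $v$ with $\chi_N^{(\otimes)}<\infty$.*

**Remark 1.3.** The Gärtner–Ellis theorem produces convex rate functions, so it cannot give (ii) in general, even for soft cores. Take $N=2$, $D=\mathbb R^d$, and $v\ge0$ of finite range and positive near zero. Let $\mu,\sigma$ be smooth bumps far apart. The midpoint of $(\mu,\sigma)$ and $(\sigma,\mu)$ has the same kinetic and trap energy as these two tuples, but a larger interaction energy.

### 1.4. Two companion results

In this subsection continuity is not required: $v$ is measurable and $W$ is locally integrable on $D$. The two statements correspond to [1, Theorems 1.5 and 1.14]. We do not treat the random walk model of [1].

**Corollary 1.4** (Canonical ensemble). *Let $U(x)=\sum_iW(x_i)+\sum_{i<j}v(|x_i-x_j|)$, and weight $B=(B^{(1)},\dots,B^{(N)})$ by $\exp(-\int_0^\beta U(B_s)\,ds)$. Assume that $\Omega$ is connected and the partition function is nonzero. Then (i)–(iii) hold for the occupation measure of $B$ on $\mathbb R^{dN}$, with $I+\langle U,\cdot\rangle$ in place of $\mathcal E$.*

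**Theorem 1.5** (Gross–Pitaevskii limit). *Let $d\in\{2,3\}$, $v\ge0$ and $8\pi\alpha=\int v(|y|)\,dy\in(0,\infty)$. Replace $v$ by $N^{d-1}v(N\cdot)$, let $(h_i^2dx)_{i\le N}$ minimize $\mathcal E$, and put $\phi_N^2=\frac1N\sum_ih_i^2$. Then $\chi_N^{(\otimes)}$ converges to*

$$
\chi^{\rm GP}=\min_{\|\phi\|_2=1}\big\{\|\nabla\phi\|_2^2+\langle W,\phi^2\rangle+4\pi\alpha\|\phi\|_4^4\big\},
$$

*and $\phi_N^2$ converges in $L^1$ to the unique minimizing density.*

### 1.5. Preliminaries

Adding a constant to $v$, we assume $v\ge0$. We also set $v(a)=\liminf_{r\downarrow a}v(r)$. Since spheres are null sets, this second change affects neither $Z_\beta(\cdot)$ nor $\mathcal E$. Now $v$, and hence $\mathcal V$, is lower semicontinuous.

*Compactness.* The functional $I$ is convex [12, Theorem 7.8]. If $(h_n)$ is bounded in $H^1$ and $(h_n^2dx)$ is tight, Rellich's theorem gives a subsequence converging weakly in $H^1$, strongly in $L^2$ and almost everywhere. By Fatou's lemma, $I+\langle U,\cdot\rangle$ is therefore lower semicontinuous for every measurable $U\ge0$, and $\mathcal E$ has compact level sets.

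*Entropy.* Relative entropy $\mathsf H(Q|P)$ is jointly weakly lower semicontinuous [8, Lemma 1.4.3]. For $Q(A)>0$, the bound $t\log t\ge-1/e$, applied to $dQ/dP$ on $A^c$ and to $Q(A)$, gives

$$
\mathsf H\big(Q(\cdot|A)\,\big|\,P\big)\le\frac{\mathsf H(Q|P)+1}{Q(A)}.\tag{1.1}
$$

Jensen's inequality under $Q(\cdot|A)$ then gives, for $\Phi\ge0$,

$$
\log E_P[e^{-\Phi};A]\ge-\frac{\mathsf H(Q|P)+1+E_Q\Phi}{Q(A)}.\tag{1.2}
$$

*Killed motion.* For a connected open set $G$, the transition density $p_1^G$ of the motion killed on leaving $G$ is continuous and positive on $G\times G$ [6, Theorem 2.4].

Constants $C$ never depend on $\beta$.

## 2. Large deviations for the Hartree model: Proof of Theorem 1.1

We show that

$$
\limsup_{\beta\to\infty}\frac1\beta\log Z_\beta(F)\le-\inf_F\mathcal E\qquad\text{for closed }F,\tag{2.1}
$$

$$
\liminf_{\beta\to\infty}\frac1\beta\log Z_\beta(O)\ge-\mathcal E(\boldsymbol\mu)\qquad\text{for open }O\ni\boldsymbol\mu.\tag{2.2}
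$$

### 2.1. Proof of the upper bound

Fix $\boldsymbol\mu$ and $c<\mathcal E(\boldsymbol\mu)$. This inequality persists if $W$ is replaced by $W\wedge M$ for large $M$. The functional $I+\langle W\wedge M,\cdot\rangle$ is convex and lower semicontinuous. By the Hahn–Banach theorem, it has minorants $\langle f_i,\cdot\rangle$, with $f_i\in C_b(\mathbb R^d)$, such that $\boldsymbol\mu$ lies in the open set

$$
O=\Big\{\boldsymbol\sigma:\ \sum_i\langle f_i,\sigma_i\rangle+\mathcal V(\boldsymbol\sigma)>c\Big\}.
$$

Put $q_i=f_i-W\wedge M$. On $O$ we have $\mathcal U(\boldsymbol\sigma)\ge c-\sum_i\langle q_i,\sigma_i\rangle$, so

$$
Z_\beta(O)\le e^{-c\beta}\prod_i\sup_xE_x\,e^{\int_0^\beta q_i(B_s)ds}.
$$

The minorant property says that $\Delta+q_i\le0$ on $L^2$. Split according to whether $B_\beta$ lies in the ball $\Lambda$ of radius $\beta^2$ about $x$. The Markov property at time 1 and the Feynman–Kac formula give, for $\beta\ge1$,

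$$
E_x\,e^{\int_0^\beta q_i(B_s)ds}\le e^{\|q_i\|_\infty}\big\langle p_1(\cdot-x),e^{(\beta-1)(\Delta+q_i)}1_\Lambda\big\rangle+e^{\beta\|q_i\|_\infty}P_0(|B_\beta|\ge\beta^2)\le C\beta^d .
$$

Thus $Z_\beta(O)\le e^{-c\beta+o(\beta)}$, and a finite covering proves (2.1) for compact sets.

The closure of $\{\boldsymbol\sigma:\sum_i\langle W,\sigma_i\rangle\le M\}$ is compact by Prohorov's theorem, and its complement has weight at most $e^{-M\beta}$. Hence (2.1) holds for all closed sets. This argument works for every $v$ and every starting law.

### 2.2. The trial measure for one path

**Lemma 2.1.** *Let $\mu=h^2dx\in\mathcal M_1$ with $0\le h\in H^1$, and let $T>0$. There is a law $R$ on $C([0,T],\mathbb R^d)$ with all one-time marginals equal to $\mu$ and $\mathsf H(R|P_\mu)\le TI(\mu)$.*

*Proof.* Let $\kappa_n$ be the probability density proportional to $\exp(-\sqrt{1+|nx|^2})$. Put $u_n=h^2*\kappa_n$ and $\mu_n=u_n\,dx$. The first two derivatives of $\kappa_n$ are bounded by a multiple of $\kappa_n$, so $\nabla\log u_n$ is bounded and Lipschitz. The diffusion with generator $\Delta+\nabla\log u_n\cdot\nabla$ is reversible for $\mu_n$. Let $R_n$ be its stationary law.

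By Cauchy–Schwarz, $|\nabla u_n|^2\le4u_n\,(|\nabla h|^2*\kappa_n)$. Girsanov's formula therefore gives

$$
\mathsf H(R_n|P_{\mu_n})=\frac T4\int\frac{|\nabla u_n|^2}{u_n}\le TI(\mu).
$$

The laws $P_{\mu_n}$ converge to $P_\mu$, so they are tight. By (1.2) with $\Phi=0$, the $R_n$ are tight too. Any limit point has the required properties. ∎

**Lemma 2.2.** *Assume in addition that $h$ is bounded. Let $0<\delta<1/4$ and $\theta=(1-2\delta)^{-1}$. Let $G\ni x$ be a bounded connected open set with $\mu(G)>1-\delta$, and put*

$$
\rho(dy)=1_G(y)\Big(1+\int_0^1p_s(y-x)\,ds\Big)dy .
$$

*For $\beta\ge4$ there are laws $Q_\beta$ on $C([0,\beta],\mathbb R^d)$ such that:*

(a) $\mathsf H(Q_\beta|P_x)\le\theta\beta I(\mu)+C\sqrt\beta$;

(b) *$E_{Q_\beta}L_\beta\le\theta\mu+C\beta^{-1/2}\rho$ as measures;*

(c) *$Q_\beta(|\langle f,L_\beta-\mu\rangle|>5\delta)\to0$ for every measurable $f$ with $|f|\le1$.*

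*Proof.* Choose a compact $\Gamma\subset G$ with $x\in\Gamma$ and $\mu(\Gamma)>1-\delta$. Let $m=\lfloor\sqrt\beta\rfloor$ and $T=\beta/m-1$. Condition the law $R$ of Lemma 2.1 on both endpoints lying in $\Gamma$, an event of probability at least $1/\theta$. Call the result $R'$.

Take $m$ independent *blocks* with law $R'$. In front of each, insert a *link* of duration 1. This is a Brownian bridge, conditioned to stay in $G$, from the preceding endpoint $y$ to the block's starting point $z$. For the first link, $y=x$. Let $Q_\beta$ be the law of the resulting path.

(a) Given the past, a link and its block have density

$$
\frac{h^2(z)\,1\{\text{link}\subset G\}}{p_1^G(y,z)}\cdot\frac{dR'}{dP_\mu}(\text{block})
$$

with respect to $P_y$. The first factor is bounded, because $y,z\in\Gamma$. By (1.1), each of the $m$ pieces contributes at most $C+\theta(TI(\mu)+1)$ to the entropy.

(b) During a block, the one-time marginals are at most $\theta\mu$. Given the past, a link has density at most $C\,1\{\text{link}\subset G\}$ with respect to $P_y$. Its starting point $y$ either equals $x$ or has a law bounded by $\theta\mu\le C\,dy$. So each link contributes at most $C\rho/\beta$ to the mean of $L_\beta$.

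(c) The time averages of $f$ over the blocks are independent and bounded by 1. Their common mean is within $4\delta$ of $\langle f,\mu\rangle$. The links occupy a fraction $m/\beta\to0$ of the time, and $m\to\infty$. Apply Chebyshev's inequality. ∎

### 2.3. Proof of the lower bound, soft-core case

Let $\boldsymbol\mu=(h_i^2dx)_i\in O$ have finite energy. In particular $\mu_i(D)=1$. The following two reductions and Lemma 2.3 hold for every $v$.

First, by Fatou's lemma, it suffices to prove (2.2) for each deterministic start $x$ in a set of positive $\nu$-measure. Fix $x\in\Omega$.

Second, suppose that $0\le\tilde h_i\le h_i$ and $\tilde h_i\to h_i$ in $H^1$. The measures $\tilde\mu_i=\tilde h_i^2dx/\|\tilde h_i\|_2^2$ then converge to $\mu_i$ in total variation, and $\limsup\mathcal E(\tilde{\boldsymbol\mu})\le\mathcal E(\boldsymbol\mu)$. We call this *trimming*. Trimming to $h_i\wedge n$, we may assume that all $h_i$ are bounded.

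Choose a finite set $\mathcal F$ of continuous functions bounded by 1 such that, for small $r$,

$$
O_r(\boldsymbol\mu):=\{\boldsymbol\sigma:|\langle f,\sigma_i-\mu_i\rangle|\le r\text{ for all }f\in\mathcal F,\ i\le N\}\subset O .
$$

**Lemma 2.3.** *Let $G_i,\rho_i$ be as in Lemma 2.2 for $\mu_i,x_i,\delta$. If $\mathcal U(\boldsymbol\mu+\boldsymbol\rho)<\infty$, then*

$$
\liminf_{\beta\to\infty}\frac1\beta\log Z_\beta(O_{5\delta}(\boldsymbol\mu))\ge-\theta^2\mathcal E(\boldsymbol\mu).
$$

*Proof.* Let $Q$ be the product of the $N$ laws from Lemma 2.2. By independence, Tonelli's theorem and (b),

$$
E_Q\,\mathcal U(\mathbf L_\beta)=\mathcal U(E_Q\mathbf L_\beta)\le\mathcal U(\theta\boldsymbol\mu+C\beta^{-1/2}\boldsymbol\rho)\le\theta^2\mathcal U(\boldsymbol\mu)+o(1).
$$

By (a), $\mathsf H(Q|\mathbb P)\le\theta\beta\sum_iI(\mu_i)+o(\beta)$. By (c), $Q(\mathbf L_\beta\in O_{5\delta}(\boldsymbol\mu))\to1$. Now apply (1.2) with $\Phi=\beta\,\mathcal U(\mathbf L_\beta)$. ∎

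Now let $v$ be soft-core. Choose connected open sets $G_i\Subset D$ with $x_i\in G_i$ and $\mu_i(G_i)>1-\delta$. We check that $\mathcal U(\boldsymbol\mu+\boldsymbol\rho)<\infty$.

The trap is bounded on $G_i$. Since $v(|\cdot|)\in L^1+L^\infty$, two finite measures have finite interaction whenever one of them has a bounded density. This leaves only the interaction of the heat kernel terms in $\rho_i$ and $\rho_j$. It is at most

$$
\int k(y-x_i+x_j)\,v(|y|)\,dy,\qquad\text{where }k=\int_0^2p_s\,ds .
$$

The function $k$ is integrable, bounded outside each neighborhood of the origin, and $O(g)$ at the origin. If $x_i\ne x_j$, the two integrable singularities lie at different points, so the integral is finite. If $x_i=x_j$, it is finite by (S).

Lemma 2.3 therefore applies, and letting $\delta\downarrow0$ proves (2.2).

### 2.4. Proof of the lower bound, hard-core case

Under (H), we only have to clear some room for the links.

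**Lemma 2.4.** *Assume (H). There are trimmings $\tilde h_i$, arbitrarily close to $h_i$ in $H^1$, and connected open sets $G_i\Subset D$ such that $x_i\in G_i$, $\mu_i(G_i)>1-\delta/2$, and $G_i$ has positive distance from $G_j\cup\operatorname{supp}\tilde h_j$ for all $j\neq i$.*

*Proof.* For $i\ne j$, the function $z\mapsto\int h_i^2(y+z)h_j^2(y)\,dy$ is continuous and integrable against $v(|z|)$. As $v$ is hard-core, it vanishes at $0$. So we may take the sets $\{h_i>0\}$ to be disjoint.

Choose $\psi_{j,n}\in C_c^\infty$ converging to $h_j$ in $H^1$ and almost everywhere. Egorov's theorem gives compact sets $K_i\subset(D\cap\{h_i>0\})\setminus\{x_1,\dots,x_N\}$ with $\mu_i(K_i)>1-\delta/2$, and positive numbers $\varepsilon_n\to0$, such that $\psi_{j,n}<\varepsilon_n$ on $K_i$ for $j\ne i$. The trimmings

$$
h_j'=h_j\wedge(\psi_{j,n}-\varepsilon_n)^+
$$

converge to $h_j$ in $H^1$. Fix a large $n$. The $K_i$ have disjoint open neighborhoods $K_i'\subset D\setminus\{x_1,\dots,x_N\}$ such that $h_j'=0$ on $K_i'$ for $j\ne i$. By Vitali's covering theorem, $K_i'$ contains finitely many disjoint closed balls of total $\mu_i$-mass greater than $1-\delta/2$.

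For $i=1,\dots,N$ in turn, join $x_i$ to each of its balls by a polygonal arc in $D$. Choose the arcs to avoid the balls, starting points and earlier arcs of all other indices. This is possible because, for $d\ge3$, the set $D$ stays connected after removing finitely many disjoint closed balls contained in it, and then finitely many points and segments. The balls and arcs of index $i$ form a compact connected set $\Gamma_i\subset D$, and the $\Gamma_i$ are disjoint.

Let $r(y)$ be the distance from $y$ to the union of all arcs, and put

$$
\zeta_\ell=1\wedge\big(\log(\ell^2r)/\log\ell\big)^+ .
$$

This function vanishes near the arcs and tends to 1 almost everywhere as $\ell\to\infty$. Since $d\geq 3$, the set $\{r<t\}$ has volume $O(t^2)$, so $\|\nabla\zeta_\ell\|_2^2=O(1/\log\ell)$. As $h_j'$ is bounded, $\tilde h_j=\zeta_\ell h_j'$ converges to $h_j'$ in $H^1$. Moreover, $\tilde h_j$ vanishes near $\Gamma_i$ for $i\ne j$. Fix a large $\ell$, and let $G_i$ be a sufficiently thin neighborhood of $\Gamma_i$. ∎

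Take the trimming so close that $\|\tilde\mu_i-\mu_i\|_{\rm var}<\delta/2$ and $\mathcal E(\tilde{\boldsymbol\mu})\le\mathcal E(\boldsymbol\mu)+\delta$. Every interaction involving some $\rho_i$ now takes place at distances bounded away from zero, where $v$ is bounded. So Lemma 2.3 applies to $\tilde{\boldsymbol\mu}$. Since $O_{5\delta}(\tilde{\boldsymbol\mu})\subset O_{6\delta}(\boldsymbol\mu)$, letting $\delta\downarrow0$ proves (2.2).

### 2.5. Completion of the proof

Smooth bumps with disjoint compact supports in $D$ show that $\inf\mathcal E<\infty$. Taking $F=O=\mathcal M_1^N$ in (2.1) and (2.2) gives (i). Dividing by $Z_\beta$ gives (ii). By compactness of the level sets, $\inf_F\mathcal E>\min\mathcal E$ for every closed set $F$ containing no minimizer. This gives (iii). ∎

## 3. The exceptional hard cores: Proof of Proposition 1.2

### 3.1. Counterexamples with positive core radius

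By continuity, two paths whose ranges are at distance less than $a$ have infinite interaction.

Let $N=2$, $W=\infty\cdot1_{\{|y|\ge1\}}$ and $v=\infty\cdot1_{[0,a)}$ with $a<1$. Start at $x_1=0$ and $a<|x_2|<1$. The second path is then confined to the shell $S=\{a\le|y|\le1\}$. Hence $Z_\beta(F)=Z_\beta$ for the closed set $F=\{\boldsymbol\mu:\mu_2(S)=1\}$.

As $a\uparrow1$ we have $\inf_F\mathcal E\to\infty$, because $I$ is lower semicontinuous and infinite on measures carried by a sphere. But $\min\mathcal E$ stays bounded, as bumps in the balls of radius $1/4$ about $\pm\frac34e_1$ show. Fix $a$ with $\inf_F\mathcal E>\min\mathcal E$. Then (2.1) contradicts (i), and $Z_\beta(F)=Z_\beta$ contradicts both (ii) and (iii). Scaling gives every other radius.

Next let $D=\mathbb R^d$ and $N=2$, with any $W$, $\nu$ and any $v$ of radius $a>0$. Take $h_1,h_2\in C_c^\infty$ as follows. The measure $\mu_1$ charges both $\{|y|<a\}$ and $\{|y|>7a\}$, and nothing else. The function $h_2$ is supported in $\{3a<|y|<5a\}$ and is positive on the sphere $\{|y|=4a\}$. Then $\mathcal E(\boldsymbol\mu)<\infty$.

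If $\mathbf L_\beta$ is close enough to $\boldsymbol\mu$, the first path crosses this sphere, while the second comes closer than $a$ to each of its points. So a neighborhood of $\boldsymbol\mu$ has weight zero, and (ii) fails. This proves (a).

### 3.2. A planar counterexample with core radius zero

Let $d=N=2$, $W=\infty\cdot1_{\{|y|\ge1\}}$ and $x_1=0\ne x_2$. Let $\lambda<\lambda'$ be the principal Dirichlet eigenvalues of $-\Delta$ and $-\Delta+1_{\{|y|<1/2\}}$ in the unit disc $D$. Choose $r\in(1/2,1)$ with $\lambda/r^2<\lambda'$.

Let $h_2$ be the Dirichlet ground state of the disc of radius $r$, and let $h_1\in C_c^\infty(\{r<|y|<1\})$. With $\eta$ the distance between their supports, take $v(t)=(t^{-6}-\eta^{-6})^+$. Then

$$
\mathcal E(\boldsymbol\mu)=I(\mu_1)+\lambda/r^2 .
$$

If $B^{(1)}_{s_0}=B^{(2)}_{t_0}$, Hölder continuity of order $1/3$ bounds the interaction near $(s_0,t_0)$ below by $c(|s-s_0|+|t-t_0|)^{-2}$. This is not integrable. So, almost surely on the event of finite energy, the second path stays in $D\setminus\gamma$, where $\gamma$ is the range of the first.

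If $L_\beta^{(1)}$ is close to $\mu_1$, then $\gamma$ meets every circle about $0$ of radius at most $1/2$. For $u\in C_c^\infty(D\setminus\gamma)$, Wirtinger's inequality on these circles gives the first inequality in

$$
\|\nabla u\|_2^2\ge\|\partial_{\rm rad}u\|_2^2+\int_{|y|<1/2}u^2\ge\lambda'\|u\|_2^2 .
$$

The second is the variational formula for $\lambda'$, applied along each ray. Given the first path, the second thus stays in $D\setminus\gamma$ with probability at most $Ce^{-\lambda'\beta}$.

By Section 2.1 with $N=1$, for each $\varepsilon>0$ some neighborhood of $\boldsymbol\mu$ therefore has weight at most $Ce^{-\beta(I(\mu_1)-\varepsilon+\lambda')}$. For small $\varepsilon$ this violates (2.2), which (i) and (ii) would imply. This proves (b).

### 3.3. The statements that remain true

For (c), the upper bound was proved in Section 2.1. For the lower bound, take $x\in\prod_iA_i$ and $G_i\Subset A_i$. Then $v$ is bounded at all distances that occur, so Lemma 2.3 applies.

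For (d), let $\boldsymbol\mu$ be a minimizer and $\mu^\otimes=\bigotimes_i\mu_i$, so that $\mu^\otimes\ll\nu$. Let $P=\bigotimes_iP_{\mu_i}$, and let $Q$ be the product of the laws from Lemma 2.1 with $T=\beta$. On $A=\{(d\mu^\otimes/d\nu)(B_0)\le n\}$ we have $P\le n\mathbb P$. So (1.2) gives

$$
\log Z_\beta\ge-\log n-\frac{\beta\mathcal E(\boldsymbol\mu)+1}{Q(A)}.
$$

The number $Q(A)$ does not depend on $\beta$ and tends to 1 as $n\to\infty$. Together with (2.1), this proves (i) and then (iii). ∎

## 4. Proofs of the companion results

### 4.1. Proof of Corollary 1.4

Apply Section 2 to a single motion in $\mathbb R^{dN}$, with trap $U$ and with $\Omega$ in place of $D$. The function $U$ is locally integrable on $\Omega$ and infinite almost everywhere outside it.

Continuity of the trap was used only to obtain $\langle U,\rho\rangle<\infty$. By Fubini's theorem, this holds for all $G\Subset\Omega$ at Lebesgue-almost every starting point. For small $t>0$, the measure $\mathbb E[e^{-\int_0^tU(B_s)ds};B_t\in\cdot\,]$ is absolutely continuous and charges $\Omega$, so it charges such points. Restart the motion at time $t$. This changes the occupation measure by at most $2t/\beta$ in total variation, so (2.2) follows. ∎

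### 4.2. Proof of Theorem 1.5

This is a standard compactness argument; see [3] for the related problem with contact interaction. Put $w_N=N^dv(N|\cdot|)$, so that $\|w_N\|_1=8\pi\alpha$. Then

$$
\chi_N^{(\otimes)}=\frac1N\sum_i\|\nabla h_i\|_2^2+\langle W,\phi_N^2\rangle+\frac12\langle\phi_N^2,w_N*\phi_N^2\rangle-\frac1{2N^2}\sum_i\langle h_i^2,w_N*h_i^2\rangle .\tag{4.1}
$$

Trial tuples with equal components and Young's inequality give $\chi_N^{(\otimes)}\le\chi^{\rm GP}$. Hence $\sum_i\|\nabla h_i\|_2^2=O(N)$ and $\langle W,\phi_N^2\rangle=O(1)$. By Young's inequality and the Gagliardo–Nirenberg inequality $\|h\|_4^4\le C\|\nabla h\|_2^d\|h\|_2^{4-d}$, the last term of (4.1) is $O(N^{d/2-2})$, which tends to zero.

Convexity of $I$ bounds the first term of (4.1) below by $\|\nabla\phi_N\|_2^2$. So every subsequence of $(\phi_N)$ has a further subsequence converging to some $\phi$ as in Section 1.5. By Gagliardo–Nirenberg it also converges in $L^4$. Since $w_N/(8\pi\alpha)$ is an approximate identity, the third term of (4.1) tends to $4\pi\alpha\|\phi\|_4^4$.

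By lower semicontinuity, the Gross–Pitaevskii energy of $\phi$ is at most the lower limit of $\chi_N^{(\otimes)}$ along this subsequence. Thus $\phi$ is a minimizer and $\chi_N^{(\otimes)}\to\chi^{\rm GP}$. The Gross–Pitaevskii functional is strictly convex in $\phi^2$, so the minimizing density is unique and the whole sequence $\phi_N^2$ converges to it in $L^1$. ∎
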